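\documentclass[11pt,fleqn]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand\CC{\mathbb C}
\newcommand\ZZ{\mathbb Z}
\newcommand\DD{\mathbb D}
\newcommand\gl{\mathfrak{gl}}
\newcommand\p{\mathfrak p}
\newcommand\n{\mathfrak n}
\newcommand\cO{\mathcal O}
\newcommand\cL{\mathcal L}
\newcommand\cP{\mathcal P}
\newcommand\cT{\mathcal T}
\newcommand\vv{\overline{v}}
\newcommand\soc{\mathrm{soc}}
\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\ess{ess}

\title[Formal tableaux and Gelfand-Tsetlin multiplicities]
{Formal tableaux and a short proof of the Strong Futorny-Ovsienko Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Futorny, Grantcharov, Ramirez and Zadunaisky proved that a universal tableaux
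$\gl_n$-module has a simple socle, whose Gelfand-Tsetlin multiplicities reach
the Futorny-Ovsienko bound on a union of cones of full rank. We derive their
theorem from a single identity, which cancels the denominators of the
Gelfand-Tsetlin formulas before the entries of the tableau are specialized.
The proof uses only these formulas and textbook algebra. It also shows that
one cone suffices, and recovers the tableaux realization of Verma modules.
\end{abstract}

\maketitle

\section{Introduction}

Let $U=U(\gl(n,\CC))$ with $n\geq 2$, and let $\Gamma\subset U$ be the
Gelfand-Tsetlin subalgebra. Its characters $\chi_v$ are indexed by triangular
arrays $v$ of complex numbers, up to permutations within rows. For a
$U$-module $M$, let $M[v]$ be the generalized eigenspace of $\chi_v$. A
finitely generated module is a \emph{Gelfand-Tsetlin module} if it is the sum
of these spaces. Their dimensions are its \emph{multiplicities}, and the $v$
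with $M[v]\neq0$ form its \emph{support}.

The support of a simple Gelfand-Tsetlin module lies in one class $\zeta$ of
arrays modulo permutations within rows and integer shifts below the top row.
Each class has a normalized representative $\vv$, called a \emph{seed}, and
carries a \emph{universal tableaux module} $V(T(\vv))$, constructed in
\cite{RZ18,EMV20}. Let $W=S_{\pi(\vv)}$ be the stabilizer of $\vv$ in
$S_1\times\dots\times S_{n-1}$, and let $W_z\subset W$ be the stabilizer of a
shift $z$. The \emph{Futorny-Ovsienko inequality} states that
\begin{equation}\label{FO}
\sum_M \dim M[\vv+z]\leq d_z:=\frac{|W|}{|W_z|},
\end{equation}
where $M$ runs over the isomorphism classes of simple Gelfand-Tsetlin modules;
see \cite[Theorem 4.12(c)]{FO14}, and \cite[\S1.2]{Web24} for this form. The
\emph{essential support} of $M$ consists of the $\vv+z$ with
$\dim M[\vv+z]=d_z$.

Our purpose is to give a short proof of the main theorem of \cite{FGRZ20b}.
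As in that paper, a \emph{rational polyhedral cone} is the solution set of
finitely many inequalities $\varphi(z)\geq q$, with $\varphi$ a rational linear
form and $q$ rational, and its \emph{rank} is the dimension of its affine span.

\begin{Theorem}[{\cite[Theorem 1.1]{FGRZ20b}}]\label{T:main}
Let $\vv$ be a seed with class $\zeta$.
\begin{itemize}
\item[(i)] The socle $V_\soc$ of $V(T(\vv))$ is simple.
\item[(ii)] (Strong Futorny-Ovsienko Conjecture.) The essential support of
$V_\soc$ is nonempty. It is given by the integer points in a union of finitely
many rational polyhedral cones, one of which has rank $n(n-1)/2$.
\item[(iii)] The largest multiplicity of a simple Gelfand-Tsetlin module
supported in $\zeta$ is $|W|$, and it occurs in $V_\soc$.
\item[(iv)] A simple Gelfand-Tsetlin module whose support meets the essential
support of $V_\soc$ is isomorphic to $V_\soc$.
\item[(v)] The index of every parabolic subgroup of $W$ is a multiplicity of
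$V_\soc$.
\end{itemize}
\end{Theorem}

The original proof computes in the basis of derivative tableaux. It needs the
action of $U$ on this basis in terms of Postnikov-Stanley operators and the
$\Gamma$-module structure of each weight space, both from \cite{FGRZ20a},
together with the combinatorics of longest shuffles. The lowest and highest
derivative tableaux are then moved, separately, along paths that must stay in
normal form. Another approach to multiplicities passes through an equivalence
with modules over KLRW algebras \cite{KTWWY19,Web24,SW24}.

We use none of these tools. We work with tableaux $T_z$ whose entries $x+z$
are indeterminates. A polynomial in one quadratic element of $\Gamma$ isolates
any chosen term of a Gelfand-Tsetlin formula and cancels its denominator
exactly (Lemma \ref{L:step}). The resulting identity can be specialized at any
array, however singular, so the argument for generic modules applies to all
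modules at once. This takes Sections \ref{S:cyclic} and \ref{S:socle}, and
proves Theorem \ref{T:main} if one quotes the existence of $V(T(\vv))$ and the
inequality \eqref{FO}, as \cite{FGRZ20b} does. So that no difficulty is left
inside a citation, Section \ref{S:lattice} proves these two facts as well.

Section \ref{S:verma} is not needed for Theorem \ref{T:main}. It proves the
following, which contains the second theorem of \cite{FGRZ20b}. Here
$\tilde\rho=-(0,1,\dots,n-1)$.

\begin{Theorem}\label{T:second}
\begin{itemize}
\item[(i)] For every seed, a single cone suffices in Theorem \ref{T:main}(ii).
\item[(ii)] Each Verma module embeds in some $V(T(\vv))$, with image $V_\soc$
if it is simple. In particular, part (i) and Theorem \ref{T:main} apply to
$M(-\tilde\rho)$, with $\vv=\mathbf 0$ and $W=S_1\times\dots\times S_{n-1}$.
\end{itemize}
\end{Theorem}

Several ingredients have earlier sources. On finite-dimensional modules, Lemma
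\ref{L:step} amounts to the interpolation formulas for the Drinfeld generators
\cite{NT94,Mol06}, which were applied to singular modules in \cite{FGR17}. The
plan of comparing tableaux through the sets $\Omega^+$ comes from
\cite{FGR15,FGRZ20b}, and Section \ref{S:socle} draws its conclusions as
\cite{FGRZ20b} does. Lattices of formal tableaux appear in \cite{Zad17,RZ18},
and Lemma \ref{L:weights} is contained in \cite{EMV20}. Using nonsymmetric
coefficients is also the idea behind the flag orders of \cite{Web24}.
Proposition \ref{P:universal} was conjectured in \cite{RZ18,FGRZ20b} and is a
consequence of the canonicity theorem of \cite{SW24}; our proof adapts Brauer's
comparison of two lattices in one representation. Essential supports are also
studied in \cite{SW24}, and we claim no priority for Theorem
\ref{T:second}(i). The contribution of this paper is the shorter route.

\section{Preliminaries on tableaux and universal tableaux modules}

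\subsection{Notation}
Let $\Sigma=\{(k,i)\mid 1\leq i\leq k\leq n\}$. The position $(k,i)$ lies in
row $k$, and row $n$ is the top row. Let $\CC^\mu$ be the space of arrays
$(v_a)_{a\in\Sigma}$, with standard basis $(\delta^a)$, and let $\ZZ^\mu_0$ be
the group generated by the $\delta^{k,i}$ with $k<n$. The groups
$S_\mu=S_1\times\dots\times S_n$ and $G=S_1\times\dots\times S_{n-1}$ permute
entries within rows.

We use only two properties of a seed $\vv$ \cite[Definition 2.2]{FGRZ20b}, and
the reader may take them as the definition.
\begin{itemize}
\item[(S1)] In each row $k<n$, entries that differ by an integer are equal,
and equal entries occupy consecutive positions.
\item[(S2)] If $\vv_{k+1,j}-\vv_{k,i}$ is an integer, then it is nonnegative.
\end{itemize}
Fix a seed $\vv$. By (S1), an element of $G$ sending $\vv+z$ to $\vv+y$, with
$y,z\in\ZZ_0^\mu$, fixes $\vv$. Hence $W_z$ is the stabilizer of $\vv+z$ in
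$G$, and $\chi_{\vv+y}=\chi_{\vv+z}$ if and only if $y\in Wz$. We index these
characters by the following set of orbit representatives:
\[
\DD=\{z\in\ZZ_0^\mu\mid z_{k,i}\geq z_{k,i+1}
 \text{ whenever } \vv_{k,i}=\vv_{k,i+1}\}.
\]

\subsection{The Gelfand-Tsetlin formulas}
Let $\Lambda=\CC[x_a\mid a\in\Sigma]$, with fraction field $K$. We identify
$\Gamma$ with $\Lambda^{S_\mu}$ in the usual way, so that $\chi_v(f)=f(v)$ and
$E_{k,k}=\sum_i x_{k,i}-\sum_i x_{k-1,i}+k-1$. For $1\leq i\leq k<n$ put
$E_k^+=E_{k,k+1}$, $E_k^-=E_{k+1,k}$ and
\[
p^\pm_{k,i}=\prod_{j=1}^{k\pm1}(x_{k,i}-x_{k\pm1,j}),\qquad
q_{k,i}=\prod_{j\neq i}(x_{k,i}-x_{k,j}).
\]
We take the Gelfand-Tsetlin formulas in the following standard form: the rules
\[
f\cdot E_k^\pm=\mp\sum_{i=1}^k\frac{p_{k,i}^\pm}{q_{k,i}}\,f(x\pm\delta^{k,i}),
\qquad f\cdot g=fg\qquad(f,g\in\Gamma)
\]
define a faithful right action of $U$ on $\Gamma$. See \cite{Maz99} and
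\cite[\S2.4, Proposition 1, Corollary 3]{EMV20}, where the conventions differ
by signs and matrix transposition. For a commutative algebra $A$, the space
$\Hom_\CC(\Gamma,A)$ is therefore a left $A\otimes U$-module, with
$(su\varphi)(f)=s\,\varphi(f\cdot u)$ for $s\in A$ and $u\in U$. In particular
$\Gamma^*$ is a $U$-module.

\subsection{Formal tableaux}
Let $\cO\subset K$ be the local ring at $\vv$, with maximal ideal $\p$, and put
$U_\cO=\cO\otimes U$. For $z\in\ZZ_0^\mu$, the \emph{formal tableau}
$T_z\in\Hom_\CC(\Gamma,\cO)$ is defined by $T_z(f)=f(x+z)$. We have
$\sigma\circ T_z=T_{\sigma z}$ for $\sigma\in W$, and in $\Hom_\CC(\Gamma,K)$
\begin{equation}\label{GT}
E_k^\pm T_z=\mp\sum_{i=1}^k\frac{p^\pm_{k,i}(x+z)}{q_{k,i}(x+z)}\,
T_{z\pm\delta^{k,i}},\qquad gT_z=g(x+z)\,T_z\quad(g\in\Gamma).
\end{equation}
As here, an element $g\in\Gamma$ written without an argument acts through $U$,
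while $g(x+z)$ is a scalar in $\cO$.

\subsection{Universal tableaux modules}
Let $\n$ be the maximal ideal of the local ring $R=\cO^W$. By Chevalley's
theorem, $\cO$ is a free $R$-module of finite rank, and the coinvariant algebra
$C=\cO/\n\cO$ is the regular representation of $W$. View $C^*$ as a space of
functionals on $\cO$, and set
\[
V_z=\{\xi\circ T_z\mid\xi\in C^*\},\qquad
V=\sum_{z\in\ZZ_0^\mu}V_z\subset\Gamma^*.
\]
Taking for $\xi$ the evaluation at $\vv$ shows that $\chi_{\vv+z}\in V_z$.

The space $V$ is the module $V(T(\vv))$, as realized in
\cite[Theorem 10]{EMV20} and \cite[\S\S7--8]{FGRZ20a}. Indeed, the divided
differences $h\mapsto(\partial_\sigma h)(\vv)$, $\sigma\in W$, form a basis of
$C^*$ \cite{BGG73}, and their composites with $T_z$ are the derivative tableaux
$D_\sigma(\vv+z)$. We make no further use of this basis. The stability of $V$
under $U$ is proved again in Lemma \ref{L:lattice}.

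\begin{Lemma}\label{L:weights}
The image of $T_z(\Gamma)$ in $C$ is $C^{W_z}$. Moreover
$V=\bigoplus_{z\in\DD}V_z$, and $V[\vv+z]=V_z$ has dimension $d_z$.
\end{Lemma}
\begin{proof}
The image lies in $C^{W_z}$. Conversely, the top-row variables are constant in
$C$, so a class in $C^{W_z}$ is represented by a $W_z$-invariant polynomial $h$
in the other variables. Take $l$ with $\p^l\subset\n\cO$. By the Chinese
remainder theorem, some polynomial $g$ in those variables agrees with $h(x-z)$
to order $l$ at $\vv+z$ and vanishes to order $l$ at the other points of
$G(\vv+z)$. Then $f=|W_z|^{-1}\sum_{\sigma\in G}\sigma g$ lies in $\Gamma$, and
$T_z(f)\equiv h \bmod \p^l$.

It follows that $\dim V_z=\dim C^{W_z}=d_z$. Finally, $V_z$ depends only on the
orbit $Wz$, and it is killed by $(\ker\chi_{\vv+z})^l$ because $T_z$ maps this
ideal into $\p^l$.
\end{proof}

\section{Cyclic submodules generated by formal tableaux}\label{S:cyclic}

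\subsection{Cancelling the denominators}
The next lemma replaces all computations with derivative tableaux.

\begin{Lemma}\label{L:step}
Let $z\in\ZZ_0^\mu$ and $i\leq k<n$. If $p^\pm_{k,i}(\vv+z)\neq0$, then
$T_{z\pm\delta^{k,i}}\in U_\cO T_z$.
\end{Lemma}
\begin{proof}
The element $\gamma=\frac12\sum_{a\in\Sigma}x_a^2$ of $\Gamma$ acts on
$T_{z\pm\delta^{k,j}}$ by the scalar
$s_j=\gamma(x+z)\pm(x+z)_{k,j}+\frac12$. Thus $\prod_{j\neq i}(\gamma-s_j)$
kills every term of the sum in \eqref{GT} except the $i$-th, which it
multiplies by $(\pm1)^{k-1}q_{k,i}(x+z)$. That is,
\[
\prod_{j\neq i}(\gamma-s_j)\,E_k^\pm\,T_z
=\mp(\pm1)^{k-1}\,p^\pm_{k,i}(x+z)\,T_{z\pm\delta^{k,i}}.
\]
By hypothesis $p^\pm_{k,i}(x+z)$ is a unit of $\cO$.
\end{proof}

\subsection{Moving between tableaux}
For complex numbers, write $\alpha\geq\beta$ if $\alpha-\beta\in\ZZ_{\geq0}$.
For $w\in\CC^\mu$, let $\Omega^+(w)$ be the set of pairs of positions $(a,b)$
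such that $a$ is in the row just above $b$ and $w_a\geq w_b$. By (S2),
\begin{equation}\label{max}
\Omega^+(\vv+z)\subset\Omega^+(\vv)\qquad\text{for all }z\in\ZZ_0^\mu.
\end{equation}

\begin{Proposition}\label{P:walk}
Let $y,z\in\ZZ_0^\mu$ satisfy $\Omega^+(\vv+z)\subset\Omega^+(\vv+y)$. Then
\[
T_y\in U_\cO T_z,\qquad \chi_{\vv+y}\in U\chi_{\vv+z},\qquad V_y\subset UV_z.
\]
\end{Proposition}
\begin{proof}
Put $w=\vv+z$ and $w'=\vv+y$. We prove the first claim by induction on
$\sum_a|y_a-z_a|$. If $y\neq z$, then by Lemma \ref{L:step} it is enough to
find a step $w\pm\delta^b$ towards $w'$ with $p_b^\pm(w)\neq0$ and
$\Omega^+(w\pm\delta^b)\subset\Omega^+(w')$.

Suppose that $w_b<w'_b$ for some $b$. Choose such a $b$ with
$\operatorname{Re}w_b$ maximal and, subject to this, in the highest row. If
$w_a=w_b$ for some $a$ in the row above $b$, then
$(a,b)\in\Omega^+(w)\subset\Omega^+(w')$, so $w'_a\geq w'_b>w_a$, against the
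choice of $b$. Hence $p_b^+(w)\neq0$. A pair in $\Omega^+(w+\delta^b)$ but not
in $\Omega^+(w)$ has the form $(b,c)$ with $w_c=w_b+1$. The choice of $b$ gives
$w'_c\leq w_c=w_b+1\leq w'_b$, so this pair lies in $\Omega^+(w')$.

Otherwise choose $b$ with $w_b>w'_b$, with $\operatorname{Re}w_b$ minimal and,
subject to this, in the lowest row. If $w_c=w_b$ for some $c$ in the row below
$b$, then $w'_c\leq w'_b<w_c$, against the choice of $b$. Hence
$p_b^-(w)\neq0$. A new pair in $\Omega^+(w-\delta^b)$ has the form $(a,b)$ with
$w_a=w_b-1$, and then $w'_a\geq w_a\geq w'_b$. This completes the induction.

Now write $T_y=\sum_i s_iu_iT_z$ with $s_i\in\cO$ and $u_i\in U$. For any
linear functional $\xi$ on $\cO$ we get
\[
\xi\circ T_y=\sum_i u_i(\xi_i\circ T_z),\qquad\text{where }\xi_i(h)=\xi(s_ih).
\]
If $\xi$ is evaluation at $\vv$, each $\xi_i$ is a multiple of $\xi$. If
$\xi\in C^*$, each $\xi_i$ lies in $C^*$. This gives the other two claims.
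\end{proof}

\section{The socle and a proof of the Strong Futorny-Ovsienko Conjecture}
\label{S:socle}

We now prove the five parts of Theorem \ref{T:main}.

\subsection{The socle}
Let $N\subset V$ be a nonzero submodule. By Lemma \ref{L:weights} it contains a
$\Gamma$-eigenvector $\varphi\neq0$, with some eigenvalue $\chi_{\vv+z}$. Since
\[
\varphi(f)=(f\varphi)(1)=\chi_{\vv+z}(f)\,\varphi(1)\qquad(f\in\Gamma),
\]
we have $\chi_{\vv+z}\in N$. By \eqref{max} and Proposition \ref{P:walk},
$\chi_{\vv}\in N$. So $U\chi_{\vv}$ lies in every nonzero submodule of $V$. It
is therefore simple and equal to $V_\soc$, which proves (i).

\subsection{The essential support}
By Lemma \ref{L:weights}, the essential support of $V_\soc$ is indexed by
$\ess(\vv)=\{z\in\DD\mid V_z\subset V_\soc\}$. This set contains $0$, because
$V_0=\CC\chi_{\vv}$. For $z\in\DD$ put
\[
\cP_z=\{y\in\DD\mid y_a-y_b\geq\vv_b-\vv_a
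 \text{ for all }(a,b)\in\Omega^+(\vv+z)\}.
\]
There are finitely many distinct sets $\cP_z$, and each is the set of integer
points of a rational polyhedral cone. The inequalities say that
$\Omega^+(\vv+z)\subset\Omega^+(\vv+y)$. Hence $z\in\cP_z$, and Proposition
\ref{P:walk} gives $\ess(\vv)=\bigcup_{z\in\ess(\vv)}\cP_z$. The set $\cP_0$
contains every $y\in\ZZ_0^\mu$ with
\begin{equation}\label{chain}
0\geq y_{n-1,1}\geq\dots\geq y_{n-1,n-1}\geq y_{n-2,1}\geq\dots\geq y_{1,1},
\end{equation}
so its cone has rank $n(n-1)/2$. This proves (ii).

\subsection{The multiplicities}
After conjugation, a parabolic subgroup $H\subset W$ is generated by
transpositions of adjacent positions $(k,i)$, $(k,i+1)$. Choose $y$ as in
\eqref{chain}, with equality exactly at these pairs. Then $W_y=H$ and
$y\in\ess(\vv)$, so $\dim V_\soc[\vv+y]=|W|/|H|$. This proves (v). The case
$H=1$, together with \eqref{FO}, proves (iii). Finally, if $z\in\ess(\vv)$,
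then the term $M=V_\soc$ of \eqref{FO} equals $d_z$, so all other terms vanish.
This proves (iv). \qed

\section{A lattice of formal tableaux and the Futorny-Ovsienko inequality}
\label{S:lattice}

This section proves that $V$ is a $U$-module and that \eqref{FO} holds. It does
not depend on Sections \ref{S:cyclic} and \ref{S:socle}.

\subsection{The lattice}
The $T_y$ are algebra homomorphisms $\Gamma\to K$ with distinct values on
$\sum_a x_a^2$, so by Dedekind's lemma they are linearly independent over $K$.
For $z\in\DD$ let $\cT_z=\bigoplus_{y\in Wz}KT_y$, a space of dimension $d_z$.
Set
\[
\cL=\Hom_\CC(\Gamma,\cO)\cap\bigoplus_{z\in\DD}\cT_z,\qquad
\cL_z=\cL\cap\cT_z.
\]
By \eqref{GT}, $\cL$ is an intersection of two $U_\cO$-submodules of
$\Hom_\CC(\Gamma,K)$. Evaluation at $\vv$ is a $U$-linear map
$\cL\to\Gamma^*$, which we write as $\varphi\mapsto\overline\varphi$.

\begin{Lemma}\label{L:lattice}
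\begin{itemize}
\item[(a)] Every $U_\cO$-submodule $Q\subset\cL$ equals
$\bigoplus_{z\in\DD}(Q\cap\cL_z)$.
\item[(b)] The $\cO$-module $\cL_z$ is free of rank $d_z$, and evaluation
identifies $\cL_z/\p\cL_z$ with $V_z$. Hence $V$ is a $U$-submodule of
$\Gamma^*$, isomorphic to $\cL/\p\cL$.
\end{itemize}
\end{Lemma}
\begin{proof}
(a) If $y'\notin Wy$, take $g\in\Gamma$ with $g(\vv+y)\neq g(\vv+y')$. The
elements $g-g(x+y)$ and $g-g(x+y')$ of $\cO\otimes\Gamma$ kill $T_y$ and
$T_{y'}$ respectively, and they differ by a unit. So the annihilators of the
$\cT_z$ in $\cO\otimes\Gamma$ are pairwise comaximal. By the Chinese remainder
theorem, the components of an element of $Q$ lie in $Q$.

(b) The $R$-module $\cO^{W_z}$ is a direct summand of $\cO$, so it is free, and
its reduction modulo $\n$ is $C^{W_z}$. By Lemma \ref{L:weights} and Nakayama's
lemma it has a basis $h_i=T_z(f_i)$, $1\leq i\leq d_z$, with $f_i\in\Gamma$.
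Define $\varphi_i\colon\Gamma\to R$ by $T_z=\sum_i h_i\varphi_i$. Then
$T_{\sigma z}=\sum_i\sigma(h_i)\varphi_i$ for $\sigma\in W$, so the $\varphi_i$
form a $K$-basis of $\cT_z$, by dimension. As $\varphi_i(f_j)=\delta_{ij}$,
they form an $\cO$-basis of $\cL_z$. Similarly
$\xi\circ T_z=\sum_i\xi(h_i)\overline\varphi_i$ for $\xi\in C^*$, so the
$\overline\varphi_i$ form a basis of $V_z$, again by dimension.
\end{proof}

This also matches $V$ with the construction of \cite{RZ18}. The lattice used
there is spanned by the maps
$|W|^{-1}\sum_{\tau\in W}\tau\circ\partial_\sigma\circ T_z$, which lie in
$\cL_z$ and evaluate to $D_\sigma(\vv+z)$.

\subsection{Simple subquotients}

\begin{Proposition}\label{P:universal}
Let $z\in\DD$. Every simple $U$-module $M$ with $M[\vv+z]\neq0$ is a
subquotient of $V$.
\end{Proposition}
\begin{proof}
Choose a $\Gamma$-eigenvector $m\neq0$ in $M[\vv+z]$ and put
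$P=U_\cO T_z\subset\cL$. We claim that
\[
\psi\colon P\to M,\qquad \sum_i s_iu_iT_z\longmapsto\sum_i s_i(\vv)\,u_im
\]
is well defined. Suppose $\sum_i s_iu_iT_z=0$. Multiplying by a unit of $\cO$,
we may assume $s_i\in\Lambda$. For $g\in\Gamma$, replacing a term
$s\,g(x+z)\otimes u$ by $s\otimes ug$ changes neither of the two sums. Since
$\Lambda$ is free over $T_z(\Gamma)$, we may thus assume that the $s_i$ are
linearly independent over $T_z(\Gamma)$. Then $\sum_i s_iT_z(f\cdot u_i)=0$
forces $f\cdot u_i=0$ for all $f\in\Gamma$, so $u_i=0$ by faithfulness. This
proves the claim. Clearly $\psi$ is $U$-linear and surjective, and it kills
$\p P$.

Put $P_l=P\cap\p^l\cL$. By Lemma \ref{L:lattice}(a), $P_l$ is the sum of the
$P\cap\p^l\cL_y$ with $y\in\DD$. For large $l$ the Artin-Rees lemma gives
$P\cap\p^l\cL_z\subset\p P$, so $\psi$ kills the summand with $y=z$. Any other
summand is mapped into $M[\vv+y]$. Indeed, for $g\in\ker\chi_{\vv+y}$ the
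element $\prod_{y'\in Wy}(g-g(x+y'))$ kills $\cL_y$, so $g^{d_y}$ kills
$\psi(P\cap\cL_y)$. Hence for large $l$ we have $m\notin\psi(P_l)$, and so
$\psi(P_l)=0$ because $M$ is simple.

Let $l$ be maximal with $\psi(P_l)\neq0$. Then $M$ is a quotient of
\[
P_l/P_{l+1}\subset\p^l\cL/\p^{l+1}\cL\cong(\p^l/\p^{l+1})\otimes_\CC V,
\]
where the isomorphism comes from Lemma \ref{L:lattice}(b). A simple subquotient
of a finite direct sum of copies of $V$ is a subquotient of $V$.
\end{proof}

\begin{Corollary}
The inequality \eqref{FO} holds.
\end{Corollary}
\begin{proof}
By Schreier's refinement theorem, any finitely many pairwise nonisomorphic
simple subquotients of $V$ are factors of one filtration of $V$. So their
multiplicities at $\vv+z$ add up to at most $\dim V_z=d_z$.
\end{proof}

\section{The exact essential support and realization of Verma modules}
\label{S:verma}

\subsection{One cone suffices}
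The following is Theorem \ref{T:second}(i).

\begin{Proposition}
For every seed $\vv$ we have $\ess(\vv)=\cP_0$.
\end{Proposition}
\begin{proof}
We know that $\cP_0\subset\ess(\vv)$. Let $z\in\ess(\vv)$. Evaluation maps
$Q=U_\cO T_0$ onto $V_\soc$, so by Lemma \ref{L:lattice} it maps $Q\cap\cL_z$
onto $V_z$. Nakayama's lemma gives $\cL_z\subset Q$, and in particular
$T_z\in Q$.

Fix $(a,b)\in\Omega^+(\vv)$ and put
$Y=\{y\in\ZZ_0^\mu\mid y_a-y_b\geq\vv_b-\vv_a\}$. We must show that $z\in Y$.
Let $t=(x_a-\vv_a)-(x_b-\vv_b)$, and let $A\supset\cO$ be the localization of
$\Lambda$ at the prime ideal $(t)$. The denominators in \eqref{GT} are units of
$A$. A step in \eqref{GT} leaves $Y$ only by raising $y_b$ or lowering $y_a$
when $y_a-y_b=\vv_b-\vv_a$, and then its numerator is divisible by
$(x+y)_a-(x+y)_b=t$. Therefore
\[
\bigoplus_{y\in Y}AT_y\ \oplus\ \bigoplus_{y\notin Y}tAT_y
\]
is a $U_\cO$-module. It contains $T_0$, hence $T_z$, and so $z\in Y$.
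\end{proof}

\subsection{Verma modules}
We finish with Theorem \ref{T:second}(ii). Given $\lambda\in\CC^n$, define
$w\in\CC^\mu$ by $w_{k,i}=(\lambda+\tilde\rho)_i$, and let $\vv$ be a seed in
the class of $w$. Then $\chi_w\in V$ and $E_{k,k}\chi_w=\lambda_k\chi_w$. For
$f\in\Gamma$, the number $(f\cdot E_k^+)(w)$ is a polynomial in $\lambda$. It
vanishes when $\lambda+\tilde\rho$ has distinct entries, since then
$p_{k,i}^+(w)=0\neq q_{k,i}(w)$, so it vanishes identically. Thus
$N=U\chi_w$ is a quotient of the Verma module $M(\lambda)$, and
$N\supset V_\soc$.

Put $r=n(n-1)/2$. Grade $M(\lambda)\cong U^-$ and $N$ by giving each $E_k^-$
degree one, where $U^-$ is the algebra generated by the $E_k^-$. By the PBW
theorem, $U^-$ is a domain, and the dimension $F(l)$ of its part of degree at
most $l$ is asymptotic to a constant times $l^r$. If the kernel of
$M(\lambda)\to N$ contained a nonzero vector of degree $e$, we would have
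\[
\dim N_{\leq l}\leq F(l)-F(l-e)=o(l^r).
\]
On the other hand, $h=\sum_{k<n}\sum_i x_{k,i}\in\Gamma$ satisfies
$[h,E_k^-]=-E_k^-$, so the part of $N$ of degree $l$ is the eigenspace of $h$
with eigenvalue $h(w)-l$. For $y$ as in \eqref{chain}, the vectors
$\chi_{\vv+y}\in V_\soc$ are linearly independent and have degree
$h(w)-h(\vv)+\sum_a|y_a|$. Counting them gives
$\dim N_{\leq l}\geq\varepsilon l^r$ for some $\varepsilon>0$ and all large $l$.

Hence $M(\lambda)\cong N\subset V$, and $N=V_\soc$ if $M(\lambda)$ is simple.
For the simple module $M(-\tilde\rho)$ we have $w=\mathbf 0$ and may take
$\vv=\mathbf 0$. Its essential support is then exactly the cone \eqref{chain}.
\qed

\end{document}
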